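# Weak limits of McShane integrable functions

Claude

*Autonomous unpublished manuscript*

> We show that the Fremlin–Mendoza convergence theorem for the McShane integral holds for weak limits, deriving it from a necessary and sufficient condition for integrability. Examples show that the result is sharp in several directions, and that the generalized McShane integral depends on the topology of the domain.

**Introduction** Fremlin and Mendoza [FM94] proved that a McShane integrable function from $[0,1]$ to a Banach space is Pettis integrable. From this they obtained a convergence theorem for sequences converging pointwise in norm, and they asked whether pointwise weak convergence would suffice. Fremlin [Fr95] extended the integral, and both theorems, to a large class of topological measure spaces, and asked whether the integral is determined by the measure alone. We show that the answer to the first question is yes, on all the spaces of [Fr95], and that the answer to the second is no. No special axioms are used.

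**1A Definitions** Banach spaces are real, and $\lambda$ is Lebesgue measure. Paragraph numbers in [FM94] refer to the arXiv version.

**(a)** A **$\sigma$-finite outer regular quasi-Radon measure space** $(S,\mathfrak T,\Sigma,\mu)$ is a non-empty complete $\sigma$-finite measure space with a topology $\mathfrak T\subseteq\Sigma$ such that $\mu$ is inner regular for the closed sets, $\mu$ is outer regular for the open sets, and $\mu(\bigcup\mathcal G)=\sup_{G\in\mathcal G}\mu G$ for every non-empty upwards-directed $\mathcal G\subseteq\mathfrak T$. If $\mu S=1$, outer regularity follows from inner regularity, and we speak of a **quasi-Radon probability space**. Radon probability spaces are examples.

**(b)** A **gauge** is a function $\Delta:S\to\mathfrak T$ with $t\in\Delta(t)$ for all $t$. A **tagged family** is a finite or infinite sequence of pairs $(E_i,t_i)$, where the $E_i$ are disjoint measurable sets of finite measure and $t_i\in S$. It is **subordinate** to $\Delta$ if $E_i\subseteq\Delta(t_i)$ for all $i$. An infinite tagged family with $\mu(S\setminus\bigcup_iE_i)=0$ is a **McShane partition**.

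Let $X$ be a Banach space. As in [Fr95], $\phi:S\to X$ is **McShane integrable**, with integral $w\in X$, if for each $\epsilon>0$ there is a gauge such that
$$\limsup_{n\to\infty}\Bigl\|w-\sum_{i\le n}\mu E_i\,\phi(t_i)\Bigr\|\le\epsilon$$
for every McShane partition subordinate to it.

**(c)** The function $\phi$ is **Dunford integrable** if $f\phi$ is integrable for all $f\in X^*$. Its **indefinite integral** $\nu:\Sigma\to X^{**}$ is then defined by $(\nu E)(f)=\int_Ef\phi$. If $\nu$ takes values in $X$, then $\phi$ is **Pettis integrable**, and we write $\int_E\phi=\nu E$.

**1B** We shall use the following known facts.

**(a)** Every gauge has a subordinate McShane partition. The McShane integrable functions form a linear space containing the Bochner integrable functions. On $[0,1]$, with Lebesgue measure and the usual topology, the integral is that of [Go90] and [FM94]. (See [Fr95], §1.)

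**(b)** A McShane integrable function $\phi$ is Pettis integrable, with the same integral ([Fr95], 1Q). Its indefinite integral $\nu$ satisfies the Saks–Henstock condition ([Fr95], 2B):

$(*)$ for each $\epsilon>0$ there is a gauge such that $\bigl\|\sum_i\mu E_i\,\phi(t_i)-\nu(\bigcup_iE_i)\bigr\|\le\epsilon$ for every finite tagged family subordinate to it.

**(c)** An indefinite Pettis integral is countably additive in norm. If a countably additive Banach-space-valued function $\nu$ on $\Sigma$ vanishes on negligible sets, then $\|\nu E\|\to0$ as $\mu E\to0$. (See [DU77], II.3.5 and I.2.1. The $\sigma$-finite case follows on passing to an equivalent finite measure dominated by $\mu$.)

**1C Summary of results**

**(a)** Let $\langle\phi_n\rangle_{n\in\mathbb N}$ be McShane integrable functions such that $\langle\int_E\phi_n\rangle_{n\in\mathbb N}$ converges weakly in $X$ for every measurable $E$. By [FM94], 2I, and its extension in [Fr95], §4, a pointwise *norm* limit of the $\phi_n$ is McShane integrable. We prove the same for an almost everywhere *weak* limit (2D). This solves the problem stated after 2I in [FM94].

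Among later convergence theorems, Reynolds and Swartz [RS04] obtain convergence in the norm of the space of McShane integrable functions. Rodríguez [Ro09] treats norm and weak limits for the Birkhoff integral, where additional hypotheses are needed.

Ye and Schwabik [YS07] announce a negative answer to the problem. We have not had access to the body of their note, but 2D excludes a counterexample to the question as posed in [FM94]. The answer is indeed negative if the exceptional set may depend on the functional (3A).

**(b)** The main theorem (2C) requires no convergence, either of the functions or of their integrals. Suppose only that $\phi(t)$ belongs, for almost every $t$, to the closed linear span of $\{\phi_n(t):n\in\mathbb N\}$. Then $\phi$ is McShane integrable *if and only if* it is Pettis integrable. There is no restriction on $X$.

**(c)** Weak convergence cannot be relaxed to weak\* convergence, even if the integrals converge in norm (3A). Sequences cannot be replaced by families of size $\omega_1$, even if these are eventually constant at each point and $X$ is reflexive (3F).

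**(d)** The question whether the integral depends on the topology is 4G(a) of [Fr95] and Problem 3.8 of [Ro16]. Avilés, Plebanek and Rodríguez showed that, on a probability space, integrability for a second-countable quasi-Radon topology implies integrability for every other ([APR10], §2).

We construct a bounded function from $[0,1]$ to a reflexive space which is not McShane integrable in the ordinary sense, but is integrable for a finer, first-countable quasi-Radon topology (3E). Even two compact Hausdorff topologies for which the same measure is Radon can give different integrals (3G).

## 2. Positive results

Throughout this section $(S,\mathfrak T,\Sigma,\mu)$ is a $\sigma$-finite outer regular quasi-Radon measure space and $X$ is a Banach space. After two lemmas we prove the integrability criterion (2C), and then deduce the convergence theorem (2D) and some corollaries (2E).

**2A Lemma** Let $\phi:S\to X$ be Dunford integrable. If its indefinite integral $\nu:\Sigma\to X^{**}$ is countably additive in norm and satisfies $(*)$, then $\phi$ is McShane integrable.

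**proof** Given $\epsilon>0$, take a gauge as in $(*)$. For any McShane partition subordinate to it we have $\nu(\bigcup_{i\le n}E_i)\to\nu S$, so
$$\limsup_{n\to\infty}\Bigl\|\nu S-\sum_{i\le n}\mu E_i\,\phi(t_i)\Bigr\|\le\epsilon .$$
Such partitions exist, so the distance from $\nu S$ to $X$ is at most $\epsilon$. As $\epsilon$ is arbitrary, $\nu S$ belongs to $X$ and is the McShane integral of $\phi$. ∎

**2B** A **measurable envelope** of $A\subseteq S$ is a measurable $W\supseteq A$ such that every measurable subset of $W\setminus A$ is negligible. A subset of a measurable set $V$ of finite measure has a measurable envelope included in $V$.

**Lemma** Let $\theta:S\to X$ be Dunford integrable, with indefinite integral $\rho$. Suppose that $\|\theta(t)\|\le\gamma$ for $t\in A$, and that $W$ is a measurable envelope of $A$ of finite measure. Then $\|\rho E\|\le\gamma\mu E$ for every measurable $E\subseteq W$.

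**proof** If $f\in X^*$ and $\|f\|\le1$, the set $\{t\in W:|f\theta(t)|>\gamma\}$ is measurable and does not meet $A$. It is therefore negligible, and $|\int_Ef\theta|\le\gamma\mu E$. ∎

**2C Theorem** Let $\langle\phi_n\rangle_{n\in\mathbb N}$ be a sequence of McShane integrable functions from $S$ to $X$. Let $\phi:S\to X$ be such that
$$\phi(t)\in\overline{\operatorname{span}}\,\{\phi_n(t):n\in\mathbb N\}\quad\text{for almost every }t\in S .$$
Then the following are equivalent:

(i) $\phi$ is McShane integrable;

(ii) $\phi$ is Pettis integrable;

(iii) $\phi$ is Dunford integrable and its indefinite integral is countably additive in norm.

**proof** The implications (i)⇒(ii)⇒(iii) are in 1B. Assume (iii), and let $\nu$ be the indefinite integral of $\phi$. By 2A it is enough to verify $(*)$. Fix $\epsilon>0$.

**(a)** Let $\Psi$ be the set of finite rational linear combinations of the $\phi_n$. This is a countable set of McShane integrable functions containing $0$. There is a negligible set $N$ such that $\phi(t)$ is in the norm closure of $\{\psi(t):\psi\in\Psi\}$ whenever $t\notin N$.

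Partition $S$ into measurable sets $S_m$ of finite measure, and choose $\beta_m>0$ with $\sum_m\beta_m\mu S_m\le\epsilon$. Let $h$ be the function equal to $\beta_m$ on $S_m$, so that $\int h\le\epsilon$. The countably many sets
$$\{t\in S_m:\|\phi(t)-\psi(t)\|\le\beta_m\},\qquad\{t\in N:\|\phi(t)\|\le m\}\qquad(m\in\mathbb N,\ \psi\in\Psi)$$
cover $S$. They need not be measurable. Enumerate them and make them disjoint, obtaining a partition $\langle A_k\rangle_{k\in\mathbb N}$ of $S$.

For each $k$ there are $\psi_k\in\Psi$, $\gamma_k\ge0$ and a measurable envelope $W_k$ of $A_k$, of finite measure, such that
$$\|\phi(t)-\psi_k(t)\|\le\gamma_k\ \text{ for }t\in A_k,\qquad\gamma_k\le h\ \text{ almost everywhere in }W_k .$$
Indeed, if $A_k$ comes from a set of the first kind, take $\psi_k=\psi$, $\gamma_k=\beta_m$ and $W_k\subseteq S_m$. If it comes from a set of the second kind, take $\psi_k=0$, $\gamma_k=m$ and $W_k=N$.

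**(b)** Let $\nu_k$ be the indefinite integral of $\psi_k$. Set $\theta_k=\phi-\psi_k$ and $\rho_k=\nu-\nu_k$. Then $\rho_k$ is the indefinite integral of $\theta_k$, and is countably additive. By 1B(c) there is an $\eta_k>0$ such that
$$\gamma_k\eta_k\le2^{-k}\epsilon,\qquad\|\rho_kE\|\le2^{-k}\epsilon\ \text{ whenever }\mu E\le\eta_k .$$
Choose an open $G_k\supseteq W_k$ with $\mu(G_k\setminus W_k)\le\eta_k$. Choose also a gauge $\Delta_k$ witnessing $(*)$ for $\psi_k$, with $2^{-k}\epsilon$ in place of $\epsilon$. Define a gauge $\Delta$ by
$$\Delta(t)=\Delta_k(t)\cap G_k\quad\text{for }t\in A_k .$$

**(c)** Let $\langle(E_i,t_i)\rangle_{i\le n}$ be a tagged family subordinate to $\Delta$. Put $I_k=\{i:t_i\in A_k\}$ and $H_k=\bigcup_{i\in I_k}E_i$. The $H_k$ are disjoint, all but finitely many are empty, and $H_k\subseteq G_k$. We have
$$\sum_{i\in I_k}\mu E_i\,\phi(t_i)-\nu H_k=\Bigl(\sum_{i\in I_k}\mu E_i\,\psi_k(t_i)-\nu_kH_k\Bigr)+\sum_{i\in I_k}\mu E_i\,\theta_k(t_i)-\rho_kH_k .$$
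The first term on the right has norm at most $2^{-k}\epsilon$, by the choice of $\Delta_k$. The second has norm at most
$$\gamma_k\mu H_k\le\gamma_k\mu(H_k\cap W_k)+\gamma_k\eta_k\le\int_{H_k}h+2^{-k}\epsilon .$$
For the third, 2B gives
$$\|\rho_kH_k\|\le\gamma_k\mu(H_k\cap W_k)+\|\rho_k(H_k\setminus W_k)\|\le\int_{H_k}h+2^{-k}\epsilon .$$
Summing over $k$,
$$\Bigl\|\sum_{i\le n}\mu E_i\,\phi(t_i)-\nu\bigl(\bigcup_{i\le n}E_i\bigr)\Bigr\|\le2\int h+3\sum_{k\ge0}2^{-k}\epsilon\le8\epsilon .$$
Thus $(*)$ holds. ∎

**Remark** The use of a non-measurable partition together with measurable envelopes comes from the proof of [FM94], 2I. There the error in the integral over a piece is estimated through the tail of the sequence, which requires norm convergence. Here $\phi$ is compared directly with one function $\psi_k$ on each piece, and these functions need have no relation to one another.

**2D Theorem** Let $\langle\phi_n\rangle_{n\in\mathbb N}$ be a sequence of McShane integrable functions from $S$ to $X$, and let $\phi:S\to X$ be such that $\phi_n(t)\to\phi(t)$ weakly for almost every $t$.

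(a) $\phi$ is McShane integrable if and only if it is Pettis integrable.

(b) If the weak limit $\nu E=\lim_n\int_E\phi_n$ exists in $X$ for every $E\in\Sigma$, then $\phi$ is McShane integrable and $\int_E\phi=\nu E$ for every $E\in\Sigma$.

**proof (a)** Norm-closed linear subspaces are weakly closed, so 2C applies.

**(b)** By (a), we need only show that $\phi$ is Pettis integrable with indefinite integral $\nu$. Fix $f\in X^*$ and set
$$\kappa E=f(\nu E)=\lim_n\int_Ef\phi_n .$$
By Nikodým's theorem, a setwise limit of a sequence of finite signed measures is a finite signed measure ([Di84], chap. VII). So $\kappa$ is countably additive and bounded. It vanishes on negligible sets.

The function $f\phi$ is measurable, being the almost everywhere limit of the $f\phi_n$. By Egorov's theorem there is an increasing sequence of measurable sets $D_m$ of finite measure, with conegligible union, on each of which the convergence is uniform. Hence $f\phi$ is integrable over $D_m$, and $\int_Ef\phi=\kappa E$ for measurable $E\subseteq D_m$. It follows that
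$$\int_{D_m}|f\phi|\le2\sup_{E\in\Sigma}|\kappa E|$$
for every $m$, so $f\phi$ is integrable. Finally, $\int_Ef\phi=\lim_m\kappa(E\cap D_m)=\kappa E$ for all $E\in\Sigma$. ∎

**2E Corollary** Let $\phi_n$ and $\phi$ be as in 2C. Each of the following conditions implies that $\phi$ is McShane integrable:

(a) $f\phi$ is measurable for every $f\in X^*$, and $\|\phi\|$ is dominated by an integrable function $g$;

(b) $\mu$ is finite and $\{f\phi:f\in X^*,\ \|f\|\le1\}$ is uniformly integrable;

(c) $\phi$ is Dunford integrable and $X$ has no subspace isomorphic to $c_0$.

**proof** In each case $\phi$ has an indefinite Dunford integral $\nu$. In case (a), $\|\nu E\|\le\int_Eg$. In case (b), $\|\nu E\|\to0$ as $\mu E\to0$. In both cases $\nu$ is countably additive, and 2C applies.

For (c), cover $S$ by countably many sets of finite outer measure on each of which $\phi$ is bounded. Take measurable envelopes of finite measure and make them disjoint. By 2B, this gives a measurable partition $\langle V_m\rangle_{m\in\mathbb N}$ of $S$ into sets of finite measure, and constants $\gamma_m$, such that $\|\nu E\|\le\gamma_m\mu E$ for measurable $E\subseteq V_m$.

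Each $\phi\chi_{V_m}$ satisfies the hypothesis and condition (iii) of 2C. Hence $\nu(E\cap V_m)\in X$ for all $E\in\Sigma$. Moreover,
$$\sum_m|f(\nu(E\cap V_m))|\le\int|f\phi|<\infty\quad\text{for every }f\in X^* .$$
By the Bessaga–Pełczyński theorem ([Di84], chap. V), in a space not containing $c_0$ this implies that $\sum_m\nu(E\cap V_m)$ converges in norm. Its sum must be $\nu E$. So $\phi$ is Pettis integrable, and 2C applies again. ∎

**Remark** In particular, the dominated convergence theorem and Vitali's theorem ([FM94], 2J(a)) hold for weak limits. Domination passes to the limit by weak lower semicontinuity of the norm, and uniform integrability does so by Fatou's lemma.

## 3. Examples

We first show that weak convergence cannot be replaced by two familiar weaker notions (3A). The remaining examples (3E–3G) all come from one construction, given in 3B–3D.

**3A Example** There are uniformly bounded McShane integrable functions $\phi_n:[0,1]\to\ell^\infty$, and a Pettis integrable function $\phi$ which is not McShane integrable, such that

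(i) $\phi_n(t)\to\phi(t)$ in the weak\* topology for every $t$;

(ii) $\int_E\phi_n\to\int_E\phi$ in norm for every measurable $E$;

(iii) for each $f\in(\ell^\infty)^*$, $f\phi_n\to f\phi$ almost everywhere.

**proof** By [FM94], 3E, there is a Pettis integrable $\phi:[0,1]\to\ell^\infty$, bounded by $1$, which is not McShane integrable. Let $\mathbb E_n$ be conditional expectation with respect to the partition into dyadic intervals of length $2^{-n}$. Let $\sigma_n$ take the value $2^n\int_I\phi$ on each such interval $I$, so that $f\sigma_n=\mathbb E_n(f\phi)$ for every $f\in(\ell^\infty)^*$. Write $R_n$ for projection onto the first $n$ coordinates, and set
$$\phi_n=R_n\phi+(\mathrm{Id}-R_n)\sigma_n .$$
This function is measurable, bounded by $1$ and has finite-dimensional range, so it is McShane integrable. It agrees with $\phi$ in the first $n$ coordinates, which gives (i).

If $\|f\|\le1$, then
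$$\Bigl|\int_Ef(\sigma_n-\phi)\Bigr|=\Bigl|\int(\mathbb E_n\chi_E-\chi_E)\,f\phi\Bigr|\le\|\mathbb E_n\chi_E-\chi_E\|_1\to0 .$$
Since $\phi_n-\phi=(\mathrm{Id}-R_n)(\sigma_n-\phi)$, (ii) follows.

For (iii), write $f=f_1+f_2$, where $f_1\in\ell^1$ and $f_2$ vanishes on $c_0$. Then $f_1\phi_n\to f_1\phi$ everywhere, and $f_2\phi_n=\mathbb E_n(f_2\phi)\to f_2\phi$ almost everywhere. ∎

**3B** We need some notation. Let $\mathcal Q$ be the set of intervals $[a,b)$ with rational endpoints $0\le a<b\le1$. For $p\subseteq\mathcal Q$ write $|p|=\sum_{I\in p}\lambda I$. Let $P$ be the set of disjoint families $p\subseteq\mathcal Q$, with the metric $|p\triangle q|$. It is isometric to a closed subset of $\ell^1(\mathcal Q)$, so it is a Polish space. Note that $|p|\le1$ for $p\in P$.

Say that $p\in P$ **approaches** $x\in(0,1]$ if there are $y<x$, arbitrarily close to $x$, such that
$$\sum\{\lambda I:I\in p,\ I\subseteq[y,x)\}>\tfrac12(x-y).$$
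As $y$ can be taken rational, this is a Borel condition on $(x,p)$.

Let $\mathcal J$ be the set of bounded open intervals with rational endpoints. A **rule** is a function $U$ on $P$ of the form
$$U(p)=\bigcup\{J\in\mathcal J:p\in K_J\},$$
where each $K_J$ is a closed subset of $P$, $q\in K_J$ whenever $p\in K_J$ and $p\subseteq q\in P$, and $\lambda U(p)\le\frac12$ for every $p$. Thus each $U(p)$ is open, and $U(p)\subseteq U(q)$ if $p\subseteq q$. There are at most $\mathfrak c$ rules.

The following lemma is proved by a version of Lebesgue's method of chains of intervals.

**Lemma** For every rule $U$, the set
$$N(U)=\{x\in(0,1):\text{there is a }p\in P\text{ approaching }x\text{ with }x\notin U(p)\}$$
has cardinal $\mathfrak c$.

**proof** The set $N(U)$ is a projection of a Borel set, so it is analytic. An uncountable analytic set has cardinal $\mathfrak c$ ([Ke95], 29.1). Suppose, then, that $N(U)$ is countable, and take an open $G\supseteq N(U)\cup\{0\}$ with $\lambda G<\frac12$.

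Let $R$ be the set of pairs $(x,p)\in[0,1]\times P$ such that
$$\bigcup p\subseteq[0,x),\qquad|p|=x,\qquad[0,x)\subseteq G\cup U(p),$$
and either $x=0$ or $p$ approaches $x$. It contains $(0,\emptyset)$. Write $(y,q)\le(x,p)$ if $y\le x$ and $q\subseteq p$. Comparable pairs with the same first coordinate are equal.

Consider a non-empty chain in $R$ with no greatest member. Let $x$ be the supremum of its first coordinates and $p$ the union of its second coordinates. Then $p\in P$, and the three displayed conditions hold. If $(y,q)$ belongs to the chain, then $y<x$ and $\bigcup q$ has full measure in $[0,y)$. The members of $p\setminus q$ are therefore included in $[y,x)$, and their total length is $x-y$. Hence $p$ approaches $x$, and $(x,p)$ is an upper bound for the chain in $R$.

By Zorn's lemma $R$ has a maximal member $(x,p)$. Suppose that $x<1$. If $x\notin G$, then $p$ approaches $x$ and $x\notin N(U)$, so $x\in U(p)$. In either case $x$ belongs to the open set $G\cup U(p)$, and there is an $x'\in(x,1)$ with $[x,x')\subseteq G\cup U(p)$.

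Choose a strictly increasing family $\langle r_n\rangle_{n\in\mathbb Z}$ of rationals with infimum $x$ and supremum $x'$. Then
$$\bigl(x',\ p\cup\{[r_n,r_{n+1}):n\in\mathbb Z\}\bigr)$$
is a larger member of $R$, which is impossible.

So $x=1$. But now $1\le\lambda G+\lambda U(p)<1$, a contradiction. ∎

**3C Proposition** There are a set $T\subseteq(0,1)$, a function $\ell$ from $T$ to a set $L$ of cardinal $\omega_1$, a non-empty family $\mathcal F$ of finite subsets of $T$, and sets $V_j(s)\subseteq[0,s)$ for $s\in T$ and $j\in\mathbb N$, with the following properties.

(i) Subsets of members of $\mathcal F$ belong to $\mathcal F$. Every infinite subset of $T$ has a finite subset not in $\mathcal F$. The function $\ell$ is injective on each member of $\mathcal F$.

(ii) $V_j(s)$ is a union of intervals $[a,b)$, only finitely many of which meet $[0,y]$ for any given $y<s$. It does not have Lebesgue density $0$ at $s$, and $\overline{V_{j+1}(s)}\subseteq\{s\}\cup\operatorname{int}V_j(s)$.

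(iii) $\lambda(\bigcup_{s\in F}V_j(s))\le2^{1-j}$ for all $F\in\mathcal F$ and $j\in\mathbb N$.

(iv) If $G_s\subseteq\mathbb R$ is an open set containing $s$ for each $s\in T$, then $\lambda(\bigcup_{s\in F}G_s)>\frac12$ for some $F\in\mathcal F$.

**proof (a)** Fix $L\subseteq[0,1]$ of cardinal $\omega_1$. There are at most $\mathfrak c$ pairs $(U,z)$ in which $U$ is a rule and $z\in L$. By 3B and transfinite induction we can choose distinct points $s(U,z)\in N(U)$, one for each pair. Let $T$ be the set of these points.

For $s=s(U,z)$ set $\ell(s)=z$, and choose $p_s\in P$ approaching $s$ with
$$s\notin U(p_s).\tag{1}$$
Take $y_n\uparrow s$ and, for each $n$, finitely many members of $p_s$ included in $[y_n,s)$ with total length greater than $\frac12(s-y_n)$. Discard all other members of $p_s$. This preserves (1), because $U$ is monotone. Now $p_s$ still approaches $s$, its members are included in $[0,s)$, and only finitely many meet $[0,y]$ for any $y<s$.

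For $I\in\mathcal Q$ let $I^{(j)}$ be the interval $[a,b)$ with the same midpoint as $I$ and length $2^{-j}\lambda I$. Set
$$V_j(s)=\bigcup_{I\in p_s}I^{(j)} .$$
Let $\mathcal F$ consist of the finite sets $F\subseteq T$ such that
$$\Bigl|\bigcup_{s\in F}p_s\Bigr|\le2,\qquad0<|\ell(s)-\ell(t)|\le\frac1{\#F}\ \text{ for all distinct }s,t\in F .$$
Here $\bigcup_{s\in F}p_s$ is a subset of $\mathcal Q$, so an interval belonging to several $p_s$ is counted once.

**(b)** The family $\mathcal F$ contains $\emptyset$ and is closed under taking subsets, and $\ell$ is injective on each member. Suppose all the finite subsets of an infinite set belonged to $\mathcal F$. Then two of its points would satisfy $0<|\ell(s)-\ell(t)|\le1/n$ for every $n\ge2$, which is impossible. This proves (i).

We have $\lambda(V_j(s)\cap[y_n,s))\ge2^{-j-1}(s-y_n)$ for every $n$, so $V_j(s)$ does not have density $0$ at $s$. The rest of (ii) holds because the intervals of $p_s$ accumulate only at $s$ and $\overline{I^{(j+1)}}\subseteq\operatorname{int}I^{(j)}$.

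For (iii), note that $\lambda(\bigcup_{s\in F}V_j(s))\le2^{-j}|\bigcup_{s\in F}p_s|$.

**(c)** Suppose that (iv) fails. Shrinking the $G_s$, we obtain intervals $J(s)\in\mathcal J$ with $s\in J(s)$ and
$$\lambda\Bigl(\bigcup_{s\in F}J(s)\Bigr)\le\tfrac12\quad\text{for every }F\in\mathcal F.\tag{2}$$
Let $\mathcal O$ be a countable base for the topology of $P$. Each of the countably many sets
$$L(J,O)=\{\ell(t):t\in T,\ J(t)=J,\ p_t\in O\}\qquad(J\in\mathcal J,\ O\in\mathcal O)$$
has only countably many isolated points. So we can fix $z\in L$ which is not an isolated point of any of them.

For $J\in\mathcal J$, let $K_J$ be the set of $p\in P$ such that for every $\eta>0$ there is a $t\in T$ with
$$J(t)=J,\qquad|p_t\setminus p|<\eta,\qquad0<|\ell(t)-z|<\eta .$$
This set is closed, since $|p_t\setminus p|\le|p_t\setminus q|+|p\triangle q|$. It is also closed upwards in $P$ under inclusion. Put $U(p)=\bigcup\{J:p\in K_J\}$.

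**(d)** We claim that $U$ is a rule. Let $p\in P$, and suppose that $p\in K_{J_i}$ for $i=1,\dots,n$. Choose $t_1,\dots,t_n\in T$ successively so that $J(t_i)=J_i$, $|p_{t_i}\setminus p|<1/n$ and
$$\frac1{2n}>|\ell(t_1)-z|>\dots>|\ell(t_n)-z|>0 .$$
Then $|\bigcup_ip_{t_i}|\le|p|+1\le2$, and the $\ell(t_i)$ are distinct and within $1/n$ of each other. So $\{t_1,\dots,t_n\}\in\mathcal F$, and (2) gives $\lambda(\bigcup_iJ_i)\le\frac12$. Since $\mathcal J$ is countable, $\lambda U(p)\le\frac12$, as claimed.

**(e)** We may therefore consider the point $s=s(U,z)$ for this $U$ and this $z$. Given $\eta>0$, take $O\in\mathcal O$ containing $p_s$ and of diameter less than $\eta$. The point $z=\ell(s)$ belongs to $L(J(s),O)$ and is not isolated in it. Hence there is a $t\in T$ with $J(t)=J(s)$, $p_t\in O$ and $0<|\ell(t)-z|<\eta$.

As $\eta$ is arbitrary, $p_s\in K_{J(s)}$. Thus $s\in J(s)\subseteq U(p_s)$, contradicting (1). ∎

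**3D** We now turn $\mathcal F$ into a vector-valued function. The passage from a compact family of finite sets to a space of continuous functions, and then to a reflexive space, follows [APR10], §3. We also need to know that integrability survives the second step.

**Lemma** There are a reflexive Banach space $Y$ and a bounded family $\langle e_s\rangle_{s\in T}$ in $Y$ with the following property. Let $(S,\mathfrak T,\Sigma,\mu)$ be a quasi-Radon probability space, let $T_0\subseteq T$, and let $u:T_0\to S$ be an injection with $\mu\{u(s)\}=0$ for every $s$. Define $\phi_u:S\to Y$ by
$$\phi_u(u(s))=e_s\ \text{ for }s\in T_0,\qquad\phi_u=0\ \text{ elsewhere}.$$
Then $\phi_u$ is Pettis integrable, with indefinite integral $0$. It is McShane integrable if and only if

$(\dagger)$ for every $\epsilon>0$ there are open sets $G_s\ni u(s)$, for $s\in T_0$, such that $\mu(\bigcup_{s\in F}G_s)\le\epsilon$ whenever $F\in\mathcal F$ and $F\subseteq T_0$.

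**proof (a)** By 3C(i), $\mathcal F$ is closed in $\{0,1\}^T$, so it is compact. Define $e_s\in C(\mathcal F)$ by $e_s(F)=\chi_F(s)$. If the $s_n$ are distinct, then $e_{s_n}\to0$ pointwise and boundedly, hence weakly. By the theorems of Eberlein–Šmulian and Krein, the closed absolutely convex hull $W$ of $\{e_s:s\in T\}$ is weakly compact.

Let $B$ be the unit ball of $C(\mathcal F)$, and let $\|\cdot\|_n$ be the Minkowski functional of $2^nW+2^{-n}B$. Let $Y$ be the space of those $y\in C(\mathcal F)$ for which
$$\|y\|_Y=\Bigl(\sum_{n\ge1}\|y\|_n^2\Bigr)^{1/2}<\infty .$$
By [DFJP74], Lemma 1, $Y$ is a reflexive Banach space, its unit ball includes $W$, and its inclusion in $C(\mathcal F)$ is continuous. Directly from the definition,
$$\|y\|_Y^2\le\sum_{n\ge1}\min(2^{-n},2^n\|y\|_\infty)^2\quad\text{for }y\in W.\tag{3}$$
The right-hand side tends to $0$ with $\|y\|_\infty$.

**(b)** The unit ball of $Y$ is weakly compact, so the weak topologies of $Y$ and $C(\mathcal F)$ agree on it. Thus $e_{s_n}\to0$ weakly in $Y$ whenever the $s_n$ are distinct. It follows that $\{s:f(e_s)\ne0\}$ is countable for each $f\in Y^*$. Hence $f\phi_u=0$ almost everywhere, which proves the assertion about the Pettis integral.

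**(c)** Assume $(\dagger)$. Given $\epsilon$ and the corresponding sets $G_s$, put $\Delta(u(s))=G_s$, and $\Delta(t)=S$ for other $t$. For a finite tagged family subordinate to $\Delta$, the sum $y=\sum_i\mu E_i\,\phi_u(t_i)$ belongs to $W$. For every $F\in\mathcal F$,
$$0\le y(F)\le\mu\Bigl(\bigcup_{s\in F\cap T_0}G_s\Bigr)\le\epsilon .$$
By (3), condition $(*)$ holds in $Y$ with $\nu=0$. So $\phi_u$ is McShane integrable by 2A.

**(d)** Conversely, suppose that $\phi_u$ is McShane integrable, and let $\epsilon>0$. By (b) and 1B(b), there is a gauge $\Delta$ such that $\|\sum_i\mu E_i\,\phi_u(t_i)\|_\infty\le\epsilon$ for all finite tagged families subordinate to $\Delta$. Set $G_s=\Delta(u(s))$.

If $F=\{s_1,\dots,s_n\}\in\mathcal F$ is included in $T_0$, take $t_i=u(s_i)$ and $E_i=G_{s_i}\setminus\bigcup_{k<i}G_{s_k}$. Evaluating the sum at $F$ gives $\mu(\bigcup_{s\in F}G_s)\le\epsilon$. ∎

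**3E Example** There are a first-countable regular Hausdorff topology $\mathfrak T$ on $[0,1]$, finer than the usual topology and making Lebesgue measure quasi-Radon, and a bounded function $\phi$ from $[0,1]$ to a reflexive Banach space, such that $\phi$ is McShane integrable for $\mathfrak T$ but not for the usual topology.

**proof (a)** Interiors and closures in this proof refer to the usual topology of $[0,1]$. Set
$$N_j(s)=\begin{cases}\{s\}\cup\bigl((s-2^{-j},s)\cap\operatorname{int}V_j(s)\bigr)&\text{if }s\in T,\\[2pt] [0,1]\cap(s-2^{-j},s+2^{-j})&\text{if }s\in[0,1]\setminus T.\end{cases}$$
By 3C(ii), $\overline{N_{j+1}(s)}\subseteq N_j(s)$. Let $\mathfrak T$ consist of the sets $G$ such that for each $s\in G$ some $N_j(s)$ is included in $G$. This is a topology finer than the usual one. Each $N_j(s)$ belongs to $\mathfrak T$, because $N_j(s)\setminus\{s\}$ is open in the usual sense. So $\mathfrak T$ is first-countable, regular and Hausdorff.

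**(b)** Let $\mathcal G\subseteq\mathfrak T$ and put $H=\bigcup_{G\in\mathcal G}\operatorname{int}G$. If $s\in\bigcup\mathcal G$, then $H$ includes $N_j(s)\setminus\{s\}$ for some $j$, so $H$ does not have density $0$ at $s$. By Lebesgue's density theorem, $\bigcup\mathcal G\setminus H$ is negligible.

In particular, every member of $\mathfrak T$ is Lebesgue measurable. If $\mathcal G$ is non-empty and upwards-directed, then
$$\lambda\bigl(\bigcup\mathcal G\bigr)=\lambda H=\sup_{G\in\mathcal G}\lambda(\operatorname{int}G)=\sup_{G\in\mathcal G}\lambda G .$$
Inner regularity holds because the usual closed sets are $\mathfrak T$-closed. Thus $\lambda$ is quasi-Radon for $\mathfrak T$.

**(c)** Let $\phi=\phi_u$, where $u:T\to[0,1]$ is the inclusion. For $\mathfrak T$, condition $(\dagger)$ holds with $G_s=N_j(s)$ and $j$ large, by 3C(iii). For the usual topology it fails with $\epsilon=\frac12$, by 3C(iv). The result follows from 3D. ∎

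**Remark** By the theorem of [APR10] quoted in 1C(d), "first-countable" cannot be improved to "second-countable". Nor can "reflexive" be improved to "super-reflexive", since for such ranges the McShane and Pettis integrals coincide ([DP03], [DR10]).

**3F Example** There is a uniformly bounded family $\langle\phi_\xi\rangle_{\xi<\omega_1}$ of functions from $[0,1]$ to a reflexive space, each McShane integrable in the ordinary sense with indefinite integral $0$, such that $\phi_\xi(t)$ is eventually constant for every $t$, and the limit function is Pettis integrable but not McShane integrable.

**proof** Let $\phi$ be the function of 3E, and enumerate $L$ as $\langle z_\zeta\rangle_{\zeta<\omega_1}$. Set
$$L_\xi=\{z_\zeta:\zeta<\xi\},\qquad T_\xi=\ell^{-1}[L_\xi],\qquad\phi_\xi=\phi\chi_{T_\xi} .$$
For each $t$ we have $\phi_\xi(t)=\phi(t)$ for all sufficiently large $\xi$.

Fix $\xi<\omega_1$ and $\epsilon>0$. Since $L_\xi$ is countable, there are numbers $\epsilon_z>0$, for $z\in L_\xi$, with sum at most $\epsilon$. For $s\in T_\xi$ let $G_s\subseteq(0,1)$ be an open interval containing $s$ of length at most $\epsilon_{\ell(s)}$. As $\ell$ is injective on each member of $\mathcal F$, these sets witness $(\dagger)$ for $T_0=T_\xi$. By 3D, $\phi_\xi$ is McShane integrable with indefinite integral $0$. ∎

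**3G Example** There are a probability space $(Z,\Sigma,\mu)$, two compact Hausdorff topologies $\mathfrak T_1$ and $\mathfrak T_2$ on $Z$ for each of which $\mu$ is a Radon measure, and a bounded function from $Z$ to a reflexive space which is McShane integrable for $\mathfrak T_1$ but not for $\mathfrak T_2$.

**proof (a)** Let $\mathfrak B$ be the algebra of sets $B\subseteq[0,1)$ such that, for every $x\in[0,1)$, some interval $[x,x+\eta)$ with $\eta>0$ is either included in $B$ or disjoint from $B$. By 3C(ii), it contains every $V_j(s)$.

If $B\in\mathfrak B$, the points of $B\setminus\operatorname{int}B$ are left endpoints of disjoint open intervals, so there are only countably many. The same applies to $[0,1)\setminus B$. Thus the usual boundary $\partial B$ is countable.

Let $(Z,\mathfrak T_1)$ be the Stone space of $\mathfrak B$, and write $\widehat B$ for the open-and-closed set of ultrafilters containing $B$. Let $\mu$ be the complete Radon probability measure on $Z$ with $\mu\widehat B=\lambda B$, and let $\Sigma$ be its domain.

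**(b)** For $s\in T$ put $u(s)=\{B\in\mathfrak B:s\in B\}$. Choose an ultrafilter $v(s)$ containing every $V_j(s)$ and every member of $\mathfrak B$ with density $1$ at $s$. This is possible because the $V_j(s)$ decrease and none has density $0$ at $s$. For either choice of $w\in\{u,v\}$:

(α) $[a,b)\in w(s)$ whenever $0\le a<s<b\le1$;

(β) no member of $w(s)$ has density $0$ at $s$.

By (α), and because $s\notin V_0(s)$, the points $u(s)$ and $v(s)$, for $s\in T$, are all distinct.

**(c)** For $A\subseteq T$ and $w\in\{u,v\}$, we claim that $w[A]$ is $\mu$-negligible if and only if $A$ is $\lambda$-negligible.

If $A$ is covered by intervals $(a_n,b_n)\subseteq(0,1)$, then (α) shows that $w[A]$ is covered by the sets $\widehat{[a_n,b_n)}$. This proves one implication.

For the other, suppose that $w[A]$ is included in an open set $G$ with $\mu G\le\epsilon$. Put
$$H=\bigcup\{\operatorname{int}B:B\in\mathfrak B,\ \widehat B\subseteq G\}.$$
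This is an upwards-directed union of open sets of measure at most $\epsilon$, so $\lambda H\le\epsilon$. By (β), $H$ does not have density $0$ at any point of $A$. The density theorem gives $\lambda^*A\le\epsilon$, and the claim follows.

**(d)** Let $h:Z\to Z$ exchange $u(s)$ and $v(s)$ for each $s\in T$, and fix all other points. If $M\subseteq Z$ is negligible, then so is $A=u^{-1}[M]\cup v^{-1}[M]$, by (c). Hence $h[M]\subseteq M\cup u[A]\cup v[A]$ is negligible.

If $B\in\mathfrak B$ and $s\in T\setminus\partial B$, then (α) shows that $B\in u(s)$ if and only if $B\in v(s)$. So
$$h[\widehat B]\triangle\widehat B\subseteq u[T\cap\partial B]\cup v[T\cap\partial B],$$
which is negligible.

The sets $E\in\Sigma$ for which $h[E]\triangle E$ is negligible therefore form a $\sigma$-algebra containing the negligible sets and the open-and-closed sets. Every open set differs from a countable union of open-and-closed sets by a negligible set, so this $\sigma$-algebra is $\Sigma$. Thus the involution $h$ is an automorphism of $(Z,\Sigma,\mu)$. Consequently
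$$\mathfrak T_2=\{h[G]:G\in\mathfrak T_1\}$$
is another compact Hausdorff topology for which $\mu$ is Radon.

**(e)** By (c), Lemma 3D applies to both $u$ and $v$. The function $\phi_v$ is McShane integrable for $\mathfrak T_1$, since the sets $G_s=\widehat{V_j(s)}$ witness $(\dagger)$ by 3C(iii).

Suppose that it were also integrable for $\mathfrak T_2$. Then $\phi_vh=\phi_u$ would be integrable for $\mathfrak T_1$. Every $\mathfrak T_1$-neighbourhood of $u(s)$ includes a set $\widehat{[s,s+\eta)}$, so $(\dagger)$ would give numbers $\eta_s>0$ with
$$\lambda\Bigl(\bigcup_{s\in F}[s,s+\eta_s)\Bigr)\le\tfrac14\quad\text{for every }F\in\mathcal F .$$
If $[a,b)$ is the component of this union containing $s\in F$, then $(s-\eta_s,s+\eta_s)\subseteq(2a-b,b)$. Hence
$$\lambda\Bigl(\bigcup_{s\in F}(s-\eta_s,s+\eta_s)\Bigr)\le\tfrac12\quad\text{for every }F\in\mathcal F ,$$
contrary to 3C(iv). ∎

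**Remark** By symmetry, $\phi_u$ is integrable for $\mathfrak T_2$ but not for $\mathfrak T_1$, so neither integral extends the other. The proof also shows that McShane integrability on a compact Radon probability space need not be preserved by a measure space automorphism, even one inducing the identity on the measure algebra.
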